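# Universal scaling functions for the number and mass of percolating clusters on planar random, square, and triangular lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu, Lin, and Hu found by simulation that random and regular planar lattices share the finite-size scaling functions of multiple percolating clusters. We prove this universality for site percolation on the planar random lattice, bond percolation on the square lattice, and site percolation on the triangular lattice. The theorem covers the probability $W_n$ of $n$ percolating clusters, the percolating probability $P$, the mean fraction $\langle c\rangle_n$ of sites or bonds in these clusters, and the distribution $f_n(c)$ of that fraction. It holds throughout the critical window, for every aspect ratio, for free or periodic sides, and on a single typical random lattice. The unbinned distribution $f_n(c)$ converges uniformly to a smooth function, and sites and bonds have the same scaling functions. For bond percolation on the random lattice and its dual, we show that all these conclusions at $p_c$ follow from universality of crossing probabilities alone, which remains open for those two models.

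## I. INTRODUCTION

Near the percolation threshold, a wide sample is often spanned by several clusters at once [1]. One would like to know how many there are and how much of the sample they occupy. For amorphous media, it also matters whether the answers survive when the lattice itself is random.

Privman and Fisher [2] proposed that finite-size scaling functions become universal once each relevant variable is multiplied by a nonuniversal metric factor. Simulations supported this for percolation on regular lattices [1,3] and for Ising clusters [4]. Hsu, Lin, and Hu (HLH) [5] tested it for bond percolation on planar random lattices and their duals. Their data for $W_n$, $P$, $\langle c\rangle_n$, and $f_n(c)$ collapsed onto the square-lattice curves. They used five fitted metric factors, which appeared not to depend on the aspect ratio or the boundary conditions.

Rigorous scaling limits were first obtained for site percolation on the triangular lattice [6,7]. For that model, Garban, Pete, and Schramm constructed cluster measures [8] and the near-critical limit [9]. Camia, Conijn, and Kiss [10] proved weak convergence of critical cluster sizes, and Yao [11] treated near-critical loops. In 2026, preprints by OpenAI established Cardy's formula and near-critical crossing universality for site percolation on the random lattice [12–14]. Another established the critical loop limit on the square lattice [15]. These recent results concern crossings and interfaces. The mass of a cluster is a sum of microscopic contributions, and on a random lattice each contribution carries its own random weight.

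Here we show that universality of crossings implies universality of all the quantities studied by HLH. At $p_c$ nothing else is assumed. Away from $p_c$ we also use Kesten's standard four-arm bound. To our knowledge, this gives the first proof that cluster masses on a random lattice have the same limit law as on a regular one. It also gives a local limit theorem for $f_n(c)$ and covers the cylindrical geometry of Ref. [5].

Several ideas come from earlier work. Approximating a mass by a box count is due to Refs. [8,10], and decoupling by circuits to Kesten [16] and Ref. [8]. The recursion in Lemma 3 is in the spirit of Refs. [17,18]. Van den Berg and Conijn [19] used the independence of masses inside circuits to study gaps between cluster sizes.

The random lattice is that of Christ, Friedberg, and Lee [20]. Its sites form a Poisson process of unit density, and three sites span a triangle when their circumscribed disk contains no other site. Its dual consists of the vertices and sides of the Voronoi cells.

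Section II defines the quantities. Section III states the theorem and proves it for $W_n$, then $\langle c\rangle_n$ and $P$, and then $f_n(c)$. Section IV discusses what remains open.

## II. $W_n(L_1,L_2,p)$, $f_n(c)$, AND $\langle c\rangle_n$

We consider five models: site percolation on the random and triangular lattices, and bond percolation on the square lattice, the random lattice, and its dual. An *element* is the closed Voronoi cell of a site in a site model, and a straight bond in a bond model. Elements are occupied independently with probability $p$. The union of the occupied elements is *black*, and its complement is *white*.

We write $\mathrm P^\eta$ and $\mathrm E^\eta$ for probability and mean on a fixed lattice $\eta$. The symbols $\mathbb P$ and $\mathbb E$ include the average over $\eta$.

The sample $\Omega=[0,L_1]\times[0,L_2]$ is free in the vertical direction, and free or periodic in the horizontal direction. It is cut from a lattice built in the plane or on an infinite cylinder, respectively. A *percolating cluster* is a black component of $\Omega$ that meets the top and the bottom. Let $N$ be the number of such clusters.

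The *content* of a black set is the number of sites, or of occupied bonds, in it. In a bond model, a bond is located at its midpoint. In a site model, a bond is occupied when both its sites are, and it is located at the midpoint of the common side of their cells. Every argument below applies to either content.

Let $S$ be the total content of the percolating clusters, and let $\mathcal V$ be the number of all sites (bonds) in $\Omega$. With $c=S/\mathcal V$, define

$$
W_n=\mathrm P^\eta(N=n),\qquad f_n(k/\mathcal V)=\mathcal V\,\mathrm P^\eta(N=n,\ S=k), \tag{1}
$$

$$
\langle c\rangle_n=\mathrm E^\eta[c\,;N=n],\qquad P=\sum_{n\ge1}\langle c\rangle_n . \tag{2}
$$

Thus $f_n$ is the histogram with one site or bond per bin. None of these quantities is averaged over lattices.

Let $m_L$ be the value of $\mathbb ES$ for the free $L\times L$ square at $p_c$, and let $\varrho$ be the density of sites (bonds). We define the metric factor

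$$
D_3=\varrho L^{91/48}/m_L . \tag{3}
$$

## III. UNIVERSAL FINITE-SIZE SCALING FUNCTIONS

### A. The result

A *quad* is a simple polygon with two disjoint marked boundary arcs. It is crossed if a black path in the polygon joins the arcs. On the triangular lattice, let $1/\Delta_L$ be the mean number of sites pivotal for crossing an $L\times L$ square at $p_c$. At

$$
p=p_c+x\Delta_L, \tag{4}
$$

the crossing indicators of quads dilated by $L$ have a joint limit law $\mathbf P_x$ [9,13]. For a general model we use two conditions.

**(C)** There is a scale $\Delta_L$ with the following property. For every $x$ and every finite family of quads with rational coordinates, the $\mathrm P^\eta$-law of their crossings at (4), after dilation by $L$, converges in probability to $\mathbf P_x$. We call the case $x=0$ condition **(C$_0$)**.

**(K)** Let $\psi_{p'}(d)$ be the mean number per unit area of elements from which four arms of alternating colors reach distance $d$, at parameter $p'$. For each $X$ there is a constant $C$ such that

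$$
\Delta_L\le C(d/L)^{2/3}\Delta_d,\qquad d^2\psi_{p'}(d)\le C/\Delta_d
$$

for large $L$, $1\le d\le L$, and $|p'-p_c|\le X\Delta_L$.

**Theorem.** *Fix the aspect ratio $r$, the boundary condition, and $x$. Let $L_1=L\sqrt r+O(1)$ and $L_2=L/\sqrt r+O(1)$, with $p$ as in (4). Assume (C$_0$) if $x=0$, and (C) and (K) otherwise. There are functions $U_n$, $G_n$, and $H_n$, independent of the model and of the choice of content, for which the following limits hold in probability over $\eta$ as $L\to\infty$.*

*(a) $W_n\to U_n(r,x)$.*

*(b) $D_3L^{5/48}\langle c\rangle_n\to G_n(r,x)$ and $D_3L^{5/48}P\to\sum_nG_n(r,x)$. The ranked list of the contents of the $N$ percolating clusters, divided by $m_L$, also has a universal limit law. The rescaled site and bond contents of each percolating cluster differ by $o(1)$ in probability.*

*(c) For $n\ge1$, the function $H_n(r,x;\cdot)$ is infinitely differentiable, and*

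$$
\sup_{c\in\mathbb Z/\mathcal V}\left|\frac{f_n(c)}{D_3L^{5/48}}-H_n\!\left(r,x;D_3L^{5/48}c\right)\right|\to0 . \tag{5}
$$

*Moreover, $D_3(tL)/D_3(L)\to1$ for every $t>0$.*

**Corollary.** *These conclusions hold for all $x$ for site percolation on the random and triangular lattices and for bond percolation on the square lattice.*

The corollary follows from these known results.

*Triangular lattice.* Condition (C) defines $\mathbf P_x$. Condition (K) follows from Kesten's estimates [17,21] and the four-arm exponent $5/4$ [22].

*Random lattice.* The main theorem of Ref. [13] gives (C), with $1/\Delta_L$ the model's own mean pivotal count. Its hypothesis, Cardy's formula, is proved in Ref. [12]. Reference [14] gives $\Delta_L\sim\text{const}\cdot L^{-3/4}$. Vanneuville [18] proves that, up to the correlation length, the four-arm probability is comparable to its critical value, and the pivotal count at scale $d$ is comparable to $d^2$ times that probability. His pivotal estimates include the summation over large cells. These results give (K), with color symmetry covering $p<1/2$.

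*Square lattice.* The critical loops converge to $\mathrm{CLE}_6$ [15], as on the triangular lattice, and they determine the crossings (Ref. [8], Sec. 2). This gives (C$_0$). As stated in Sec. 1 of Ref. [8], the constructions of Refs. [8,9] apply to this model whenever its critical limit exists. They build the near-critical limit from the critical one, up to a constant factor in $x$, so (C) follows. Condition (K) follows as on the triangular lattice.

### B. Tools

Distances are in the sup norm, and $kQ$ is the square concentric with $Q$ and $k$ times as wide. The positive constants $a$ and $C$ may depend on the model, $r$, and $x$. A property holds for *typical* $\eta$ if its probability tends to one as the scale grows. On periodic lattices we round squares to whole periods.

We use three facts about the triangular lattice, valid for bounded $x$ and $1\le s\le t\le CL$.

**(T1)** Rectangles of bounded aspect ratio and size at most $CL$ are crossed in either color with probability at least $a$. Let $\alpha(s,t)$ be the probability of an arm of a given color from radius $s$ to radius $t$. It is multiplicative up to constants, is comparable to its critical value, and satisfies

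$$
a(s/t)^{1/4}\le\alpha(s,t)\le C(s/t)^{1/20},\qquad \alpha(1,t)=t^{-5/48+o(1)}.
$$

Four alternating arms have probability at most $C(s/t)^{9/8}$ [17,21,22].

**(T2)** For fixed $t/s$, the difference between $\alpha(s,t)$ and its critical value vanishes as $t/L\to0$ [17,21].

**(T3)** Under $\mathbf P_x$, a small deformation of a quad changes its crossing with small probability. If a line cuts a quad, its crossing can be predicted with arbitrarily small error from finitely many nearby quads that avoid the line. Both statements are due to Schramm and Smirnov [23], whose results include near-critical limits.

By the first part of (T3) and monotonicity, (C) extends to nonrational quads and tolerates rounding. For $s\le L$, our $p$ satisfies $|p-p_c|\le X\Delta_s$ with $X=C|x|$. Thus bounds on monotone quantities at a large scale $s$ follow from the parameters $\pm X$ at that scale, uniformly in $L\ge s$. In particular, the box-crossing bounds of (T1) hold for typical $\eta$ on any fixed finite family of rectangles.

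We also use *locality*. Near a region of diameter $O(s)$, every square of a grid with mesh a small multiple of $s$ contains a Poisson point, except with probability $Ce^{-as^2}$. On this event, the elements meeting the region are small and are determined by nearby points. The content of a unit square has all moments. Hence contents and connections in two such regions at distance of order $s$ are independent, up to errors smaller than any power of $1/s$.

### C. The scaling function for $W_n$

Connections between interior squares are not quad crossings, so we first transfer them between models.

**Lemma 1.** *Consider finitely many events of the following kinds, with all lengths proportional to $L$:*

- *a black path in $\Omega$ joins an interior square to the top, to the bottom, or to a disjoint interior square;*
- *a square annulus has a black arm, or has a black circuit.*

*Their joint $\mathrm P^\eta$-law converges in probability to a model-independent limit.*

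*Proof.* Rescale by $L$. The crossings of finitely many narrow quads have a model-independent limit law. For free sides this is (C). On the cylinder, choose a vertical seam. By (T3), applied in a strip around the seam, each quad meeting it can be replaced with small error by a function of quads that avoid it. The remaining quads lie in one planar strip, where locality and (C) apply.

For typical $\eta$, we can therefore couple our configuration $\omega$ with a triangular-lattice configuration $\omega'$ of any large size, so that a given finite family of narrow quads has the same crossings with probability tending to one. White crossings then agree by duality. It suffices to show that, for a suitable family, the listed events agree with probability close to one. Taking $\omega$ triangular as well then shows that the limit exists.

Let $\mathcal D$ be the annulus in question, or the sample with the interiors of the one or two relevant squares removed. Draw equally spaced vertical lines containing no side of $\mathcal D$. Choose the spacing so small that the part of $\mathcal D$ in any single or double strip is a union of disjoint simple polygons.

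Take $\delta\ll\rho\ll\sigma$, with $\sigma$ small compared with this geometry. Cut the boundary of each polygon into straight arcs of length at most $\delta$. Our family consists of these polygons, with any two disjoint arcs marked.

With probability close to one, $\omega'$ has two properties in both colors.

1. Let $(s,t)$ be $(\delta,\rho)$ or $(4\rho,\sigma)$, and let $z$ be a point of $\mathcal D$ on a line. Any two arms of the same color from distance $s$ to distance $t$ around $z$ are joined in that color within distance $t$.
2. No path joins the $C\sigma$-neighborhood of a point where a line meets $\partial\mathcal D$ to a distance of half the spacing.

A failure of the first property produces four alternating arms, so its probability is at most $Cs^{-1}(s/t)^{9/8}$. The second follows from the one-arm bound.

Let $\gamma$ be a monochromatic path of $\omega$ in $\mathcal D$ that is closed or has both ends on $\partial\mathcal D$. A *passage* is a subpath that joins two neighboring lines and meets the lines only at its ends. Let the $j$th passage run from $u_j$ to $v_j$. It crosses one of our quads, so $\omega'$ has a copy of it: a path of the same color in the same polygon, with ends within $\delta$ of $u_j$ and $v_j$. By property 2, these points are farther than $2\sigma$ from $\partial\mathcal D$.

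The subpath from $u_j$ to $v_{j+1}$ lies in a double strip and has both ends on its boundary. If $|u_j-v_{j+1}|\ge3\rho$, it too has a copy. Property 1 joins this copy to those of passages $j$ and $j+1$. If $|u_j-v_{j+1}|<3\rho$, property 1 joins the two passage copies directly.

The initial piece of an open path, up to the end of its first passage, is copied and joined in the same way. So is the final piece. An open path without passages lies in one polygon and is copied directly when its ends lie on disjoint arcs.

Every replacement takes place in a simple polygon or in a small square inside $\mathcal D$. Hence $\omega'$ contains a path of the same color homotopic to $\gamma$, with ends on the same arcs. This transfers black connections and circuits.

The absence of a black circuit is witnessed by a white arm. The absence of a black connection between two sets is witnessed by finitely many white loops and arcs that every path between the sets crosses an odd number of times. Our homotopies preserve this parity, and homotopically trivial pieces can be dropped. Thus the complementary events transfer too. ∎

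To count clusters, we give them markers. A connected black set *owns* a square $q$ if it joins $q$ to $\partial(3q)$ and contains a circuit around $q$ in $3q$. Any cluster joining $q$ to $\partial(3q)$ must meet this circuit.

**Lemma 2.** *Fix $\rho,\zeta>0$ and a region of diameter $O(h)$, where $h\le L$. There is a finite list of squares, fixed in units of $h$, for which the following holds with $\mathbb P$-probability at least $1-\zeta$ when $h$ is large. Every black path of diameter at least $\rho h$ in the region is joined, within its $\rho h$-neighborhood, to a set owning a listed square $q$. The square $3q$ also lies in that neighborhood.*

*Proof.* Put $u=\rho h/20$. The path crosses, in the short direction, one of boundedly many $3u\times u$ rectangles. Suppose this direction is vertical.

Explore the leftmost black crossing $\gamma_1$, then the leftmost crossing $\gamma_2$ disjoint from it, and so on. Every black crossing meets some $\gamma_j$. For typical $\eta$, each step succeeds with conditional probability at most $1-a$, so the number of steps has a geometric tail. It is therefore enough to treat one $\gamma_j$.

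Let $z$ be its rightmost point. The elements to the right of $\gamma_j$, in the horizontal strip containing the rectangle, are unexplored. Complete them to an unbiased auxiliary configuration.

For $s=4^{-i}u/10$ with $1\le i\le k$, consider the part of the annulus of radii $s$ and $2s$ around $z$ that lies in the strip. Ask that it contain a connected black set with two properties:

- it separates $z$ from the farther side of the strip;
- it owns a square $q$ of the grid of mesh $s/100$, with $3q$ in the right-hand part of the annulus.

Box crossing and the Harris inequality give this event probability at least $a$. The events for different $i$ are independent.

If one occurs, follow the black set from $q$ until it first meets $\gamma_j$. Until then it uses only unexplored elements, so it is black in the true configuration. The conditional failure probability is at most $(1-a)^k$. Take $k$ large. ∎

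We also need a *corridor estimate*. Given boundedly many horizontal and vertical segments of length $O(h)$, the probability that a black path of diameter $\rho h$ stays within $\delta h$ of them vanishes as $h\to\infty$ and then $\delta\to0$. Indeed, such a path must traverse one of boundedly many corridors, each with order $1/\delta$ disjoint places where a white crossing would block it.

*Proof of part (a).* By the corridor estimate for $\partial\Omega$ and Lemma 2, there is a finite list of small interior squares with the following property. With probability close to one, every percolating cluster owns three listed squares at mutual distances at least $L_2/4$.

Call a listed square $q$ *active* if $3q\setminus q$ has a black circuit and $q$ is joined to the top and to the bottom. An active square has exactly one percolating owner. On the event above, two active squares have the same owner precisely when a third active square, at distance at least $L_2/10$ from both, is joined to both.

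Thus, with arbitrarily small error, the events of Lemma 1 determine $N$ and the grouping of active squares by owner. This proves (a). ∎

### D. The scaling functions for $\langle c\rangle_n$ and $P$

Let $g(s)$ be the $\mathbb E$-mean content per unit area of points joined to distance $s$, and put $e(s)=s^2g(s)$. For a square $Q$ of side $\ell$, let $Z_Q$ be the content of the points of $Q$ joined to $\partial(3Q)$.

**Lemma 3.** *For $1\le s\le t\le aL$ and large $\ell\le aL$,*

$$
g(s)\le C(t/s)^{1/2}g(t),\qquad \mathbb EZ_Q\ge a\,e(\ell),\qquad \mathbb EZ_Q^2\le Ce(\ell)^2 . \tag{6}
$$

*Proof.* Box crossing gives the crude bounds $as^{-2}\le g(s)\le C$.

Consider a black circuit between radii $s/3$ and $s/2$, together with an arm from $s/3$ to $2\lambda s$, where $\lambda s\le L$. By Lemma 1 and (T1), this event has $\mathrm P^\eta$-probability at least $a\lambda^{-1/4}$ for typical $\eta$. Fix $\lambda\ge10$ so large that this exceeds $2\lambda^{-1/2}$.

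The exceptional set of lattices depends only on the region outside radius $s/3$. The Harris inequality and locality therefore give

$$
g(\lambda s)\ge2\lambda^{-1/2}\,[\,g(s)-o(1)\,g(s/\lambda)\,]\qquad(s\to\infty).
$$

The crude lower bound absorbs the locality error.

For large $s$, the inequality $g(s)\ge\lambda^{-3}g(s/\lambda)$ thus implies $g(\lambda s)\ge\lambda^{-1/2}g(s)$, and this propagates to all later scales. The crude bounds force the first inequality to hold at some sufficiently large but bounded power of $\lambda$. This proves the first claim, and the second follows.

For the third, two unit squares at distance $d$ contribute at most $Cg(d/4)^2+O(d^{-10})$. Summing gives

$$
\mathbb EZ_Q^2\le C\ell^2+C\ell^2\sum_{d\le\ell}d\,\frac{\ell}{d}\,g(\ell)^2\le Ce(\ell)^2 .\qquad∎
$$

We now compare content with a box count. The *targets* are the top, the bottom, and optionally one listed square $q$. For the moment, $S$ denotes the content of the points joined to every target. If $q$ is included and is active, this is the content of its owner.

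Cover $\Omega$ by squares of side $\ell=\epsilon L$. Call a square *bulk* if it is farther than $\epsilon^{3/4}L$ from $\partial\Omega$, the seam, and $\partial q$. For a bulk square $Q$, let $X_Q$ be its contribution to $S$. Let $Y_Q$ indicate that each target is joined to some point of $Q$. Put

$$
K_\epsilon=\sum_{Q\text{ bulk}}Y_Q .
$$

Let $k_\epsilon$ be the limiting mean of $K_\epsilon$ for the free square at $x=0$, without the target $q$. By Lemma 1, the limiting moments of $K_\epsilon$ can be computed on the triangular lattice. There (T1) bounds the contribution of two squares at distance $dL$ by $C\alpha(\epsilon L,L)^2d^{-1/4}$. It also shows that $k_\epsilon$ is comparable to $\epsilon^{-2}\alpha(\epsilon L,L)$. Hence

$$
k_\epsilon\ge a\epsilon^{-7/4},\qquad \lim_{L\to\infty}\mathbb EK_\epsilon^2\le Ck_\epsilon^2 . \tag{7}
$$

Fix a large $R$. We will let $L\to\infty$, then $\epsilon\to0$, and finally $R\to\infty$. Let $X_Q^R$ be the content of the points of $Q$ joined to $\partial(RQ)$. Let $\alpha_R$ be the limiting probability that $Q$ is joined to $\partial(RQ)$. Define

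$$
\mu_Q=\mathrm E^\eta X_Q^R/\alpha_R,\qquad \bar\mu=\mathbb E\mu_Q,\qquad \sigma_Q^2=\mathrm E^\eta Z_Q^2,\qquad \theta=R^{-1/40}.
$$

**Lemma 4.** *Let $Q$ and $Q'$ be bulk squares with $2RQ$ and $2RQ'$ disjoint. For typical $\eta$, and for $\Xi=X_{Q'}$ or $Y_{Q'}$,*

$$
\left|\mathrm E^\eta[X_Q\Xi]-\mu_Q\mathrm E^\eta[Y_Q\Xi]\right|\le C\theta\,\sigma_Q\,\mathrm E^\eta[Y_Q\Xi]. \tag{8}
$$

*Also $\mu_Q\le C\sigma_Q$ for typical $\eta$, and $a\,e(\ell)\le\bar\mu\le Ce(\ell)$ for large $L$. The constants do not depend on $R$ or $\epsilon$.*

*Proof.* Let $F$ be either $Y_Q\Xi$ or the indicator that $Q$ is joined to $\partial(RQ)$. Both functions are increasing. Whenever a black circuit $\Gamma$ in $RQ\setminus5Q$ surrounds $Q$, each factors as

$$
F=\mathbf 1\{Q\text{ is joined to }\Gamma\}\times(\text{a function of the elements outside }\Gamma), \tag{9}
$$

because other paths can be rerouted along $\Gamma$. Let $\mathrm P_F$ be $\mathrm P^\eta$ weighted by $F$ and normalized.

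Let $F^+$ be the value of $F$ after all elements meeting $4Q$ are occupied. It is independent of $Z_Q$. By (9), $F=F^+$ whenever $Q$ is joined to a black circuit in $7Q\setminus5Q$. This increasing event has probability at least $a$, so the Harris inequality gives $\mathrm E^\eta F\ge a\,\mathrm E^\eta F^+$. Therefore

$$
\mathrm E_FZ_Q^2\le C\sigma_Q^2 . \tag{10}
$$

Next, explore an unweighted configuration inward from $\partial(RQ)$ to find its outermost black circuit in $RQ\setminus5Q$. Sample both weighted configurations in the same order, using common uniform variables. Since $F$ is increasing, each new element has weighted conditional occupation probability at least $p$.

If the exploration finds a circuit $\Gamma$, that circuit is thus black in both weighted configurations, and nothing inside it has been revealed. By (9), the two interiors have the same conditional law, so we make them equal. Then $X_Q$ in the first configuration equals $X_Q^R$ in the second.

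The exploration fails with probability at most $CR^{-1/20}$. The Cauchy–Schwarz inequality and (10) now give (8). They also give $\mu_Q\le C\sigma_Q$.

Finally, a circuit in $3Q\setminus Q$ and an arm from $Q$ to $\partial(RQ)$ together force $X_Q^R=Z_Q$. The Harris inequality gives $\mu_Q\ge a\,\mathrm E^\eta Z_Q$ for typical $\eta$. By (6), atypical lattices contribute $o(e(\ell))$ to these means. This proves the bounds on $\bar\mu$. ∎

*Proof of part (b).* Applying (8) at $Q$ and then at $Q'$ gives

$$
\begin{aligned}
&\mathrm E^\eta[(X_Q-\bar\mu Y_Q)(X_{Q'}-\bar\mu Y_{Q'})]\\
&\quad=\Big[(\mu_Q-\bar\mu)(\mu_{Q'}-\bar\mu)+O\big(\theta(\sigma_Q+\bar\mu)(\sigma_{Q'}+\bar\mu)\big)\Big]\,\mathrm E^\eta[Y_QY_{Q'}].
\end{aligned}
$$

By Lemma 1, the last factor tends in probability to a constant $y_{QQ'}$. By locality, $(\mu_Q-\bar\mu)(\mu_{Q'}-\bar\mu)/\bar\mu^2$ has mean $o(1)$. By locality and (6), both terms in the bracket have bounded second moments after division by $\bar\mu^2$. The average over typical lattices is therefore at most $\bar\mu^2[C\theta y_{QQ'}+o(1)]$. This step removes the random local weights.

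The remaining terms are small:

- There are $O(R^2\epsilon^{-2})$ other pairs of bulk squares, each contributing $O(\bar\mu^2)$ to the second moment.
- There are $O(\epsilon^{-5/4})$ nonbulk squares, each contributing $O(\bar\mu)$ to $\mathbb ES$.
- Atypical lattices contribute $o(\bar\mu)$ to the first moment, by (6).

With (7), we obtain

$$
\limsup_{\epsilon\to0}\limsup_{L\to\infty}\frac{\mathbb E\,|S/\bar\mu-K_\epsilon|}{k_\epsilon}\le C\theta^{1/2}. \tag{11}
$$

For the free square at $p_c$, this says that $m_L=\bar\mu(p_c)\,k_\epsilon[1+O(\theta^{1/2})]$ in the same limit.

We next show that $\bar\mu(p)/\bar\mu(p_c)=1+O(\theta)$ in this limit. Let $p_1<p_2$ be these two parameters, and couple them by uniform labels on the elements. Evaluate $g$, $e$, and $Z_Q$ at $p_2$. Each point $v$ counted in $X_Q^R(p_2)$ but not in $X_Q^R(p_1)$ is added when some element $u$ becomes occupied. There are three cases.

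1. *The element $u$ meets $(2R/3)Q$.* Let $d$ be its distance from $v$. Distances $d\le L^{1/20}$ contribute at most $C\ell^2L^{1/10}\Delta_L=o(e(\ell))$. Otherwise $u$ has four alternating arms to distance $d/10$ when it switches, and $v$ has an arm to distance $d/4$. By locality, (K), and (6), the sum over dyadic $d$ is at most
$$
C\ell^2\sum_{d\le R\ell}g(d/4)(d/L)^{2/3}\le C_R\,\epsilon^{2/3}e(\ell).
$$

2. *There is no black circuit in $(R/2)Q\setminus Q$ at $p_1$.* By the Harris inequality for the labels, this case contributes at most $C\theta\,\mathbb EX_Q^R(p_2)+o(e(\ell))$.

3. *Neither case holds.* Just before $u$ switches, $v$ is joined to the circuit but not to $\partial(RQ)$. Hence $Q$ is joined to $\partial(RQ)$ at $p_2$ but not at $p_1$. The probability of this event vanishes in our limit, by Lemma 1 and (T2). By (6), the contribution is $o(e(\ell))$.

Since $\mathbb EX_Q^R(p_2)\ge a\alpha_Re(\ell)$, and the two values of $\alpha_R$ become equal by (T2), the claim follows. Letting $R\to\infty$ in (11) gives

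$$
\lim_{\epsilon\to0}\ \limsup_{L\to\infty}\ \mathbb E\left|\frac S{m_L}-\frac{K_\epsilon}{k_\epsilon}\right|=0 . \tag{12}
$$

For each $\epsilon$, the $\mathrm P^\eta$-law of $(N,K_\epsilon/k_\epsilon)$ has a universal limit by Sec. III C. By (12), these limits form a Cauchy family as $\epsilon\to0$. Markov's inequality then shows that the $\mathrm P^\eta$-law of $(N,S/m_L)$ converges in probability, together with the first moment of $S/m_L$. Since $\mathcal V/(\varrho L^2)\to1$, this gives the limits of $\langle c\rangle_n$ and $P$.

Applying (12) to all listed squares $q$ at once gives the joint law of the individual contents. The variable $K_\epsilon/k_\epsilon$ is the same for sites and for bonds, so the two rescaled contents agree. This proves (b). ∎

The proof did not use the normalization $L_1L_2\sim L^2$. Hence $m_{tL}/m_L$ has a universal limit. On the triangular lattice $m_L=L^{91/48+o(1)}$ by (T1), so the limit is $t^{91/48}$. This proves the last assertion of the theorem.

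We record two further consequences. By (11), Lemmas 3 and 4, and monotonicity in $p$, the quantities $m_h$ and $e(h)$ are comparable for large $h\le aL$, and

$$
m_L\le C(L/h)^2e(h). \tag{13}
$$

Also, the limit of the total rescaled content has positive mean for every $x$, because (T1) gives $\lim_L\mathbb EK_\epsilon\ge ak_\epsilon$.

### E. The scaling function for $f_n(c)$

From now on, $S$ is again the total content. Convergence in law does not imply convergence of the histogram. The missing ingredient is the following bound.

**Lemma 5.** *For $n\ge1$, $|t|\le\pi$, and large $L$,*

$$
\mathbb E\left|\mathrm E^\eta[e^{itS};N=n]\right|\le C\exp\!\left(-a|tm_L|^{1/2}\right). \tag{14}
$$

*Proof.* Cut $\Omega$ into a grid of rectangular blocks with sides between $h$ and $2h$, where $h_0\le h\le aL$. A *class* of a block $B$ is a black component of $B$ that meets $\partial B$. It is *deep* if it reaches distance $3\delta h$ from $\partial B$.

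Let $\mathcal F$ record $\eta$, the states of the elements meeting block boundaries, the trace of each class on the boundary of its block, and which classes are deep. This information determines $N$ and which classes belong to percolating clusters. Given $\mathcal F$, different blocks are independent. If $S_B$ is the contribution of $B$ to $S$, then

$$
\left|\mathrm E^\eta[e^{itS};N=n]\right|\le\mathrm E^\eta\Big[\prod_B|\phi_B(t)|\,;N=n\Big],\qquad \phi_B(t)=\mathrm E^\eta[e^{itS_B}\mid\mathcal F]. \tag{15}
$$

Call $B$ *good* if the following conditions hold.

1. The locality event holds near $B$, and no black path of diameter $h/4$ starting in $B$ stays within $3\delta h$ of the block boundaries.
2. Given $\mathcal F$, the total content of the classes of $B$ has mean at most $Je(h)$.
3. Given $\mathcal F$, the content of any set of classes that includes a deep one avoids any specified interval of length $2e(h)/J$ with probability at least $1/J$.

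We claim that $B$ is good with probability arbitrarily close to one, if $\delta$ is small and then $J$ and $h_0$ are large. Condition 1 follows from the corridor estimate. Condition 2 follows from Markov's inequality, since the unconditional mean is at most $Ch\sum_{d\le h}g(d)\le Ce(h)$.

For condition 3, apply Lemma 2 with $\rho=\delta/10$ to paths between depths $\delta h$ and $2\delta h$. It gives a list of $M$ squares $q$, with each $3q$ inside $B$ at depth less than $3\delta h$. Except with probability $\zeta$, every deep class contains the outermost black circuit $\Gamma_q$ of $3q\setminus q$ for some listed $q$.

With probability at least $1-2\zeta$, this event has conditional probability at least $1/2$ given $\mathcal F$. Each deep class then contains some particular $\Gamma_q$ with conditional probability at least $1/(2M)$.

Condition further on $\Gamma_q$ and everything outside it. This determines $\mathcal F$ and leaves the interior unbiased. The content in condition 3 is now a constant plus the content $V$ attached to $\Gamma_q$ from inside. It remains to show, for typical $\eta$ and uniformly in $\Gamma_q$, that $V$ is not concentrated on the scale $e(h)$.

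Apply part (b) to the free square $q/9$. With probability at least $a$, its percolating clusters have content at least $a\,e(h)$, where $a$ may now depend on the list. Add a horizontal crossing through this square that extends to $\partial(3q)$. By the Harris inequality, with probability at least $a$, the square $q/9$ contains content at least $a\,e(h)$ attached to $\Gamma_q$.

On the other hand, a white circuit in $(q/2)\setminus(q/4)$ has probability at least $a$ and cuts off all this content. The configuration conditioned on such a circuit can be coupled below the unconditioned one. Since $V$ is increasing, its two values differ by at least $a\,e(h)$ with probability at least $a$. If an interval $I$ is shorter than $a\,e(h)$, it follows that

$$
a\le(1+1/a)\,\mathrm P^\eta(V\notin I\mid\Gamma_q).
$$

This proves the claim.

Suppose now that a good block has a deep class in a percolating cluster. Take two conditionally independent copies of $S_B$. By conditions 2 and 3, the modulus of their difference lies between $e(h)/J$ and $4J^2e(h)$ with probability at least $1/(2J)$. Expressing $1-|\phi_B|^2$ through this difference gives

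$$
|\phi_B(t)|\le1-a\qquad\text{whenever}\qquad \tfrac14\le4J^2|t|\,e(h)\le1. \tag{16}
$$

Goodness has a finite range of dependence under $\mathbb P$. By a Peierls argument, except with probability $C(L/h)e^{-aL/h}$, every chain of blocks from bottom to top contains at least $aL/h$ blocks that are good together with their neighbors. By condition 1, a percolating path then supplies deep classes in order $L/h$ good blocks. For $t$ in the range (16), the $\mathbb E$-mean of (15) is therefore at most $Ce^{-aL/h}$.

The bound (14) is trivial when $|t|m_L\le C$. For larger $|t|$ up to a small constant $t_0$, some dyadic $h$ satisfies (16), because $e(2h)\le4e(h)$. Then (13) gives $L/h\ge a|tm_L|^{1/2}$, which proves (14) in this range.

For $t_0\le|t|\le\pi$, fix $h=h_0$. Require also that a good block meet at most a large fixed number of elements and satisfy the $1/(2M)$ bound above. Choose a lattice path of two steps from $\Gamma_q$ to an interior site at graph distance two. Leave the rest of the interior vacant, and occupy either the first step or both steps. The two configurations differ by exactly one site and one bond, and each has probability at least $a$. Hence $|\phi_B(t)|\le1-a$ in this range too. The same Peierls argument gives $Ce^{-aL}$, which suffices because $m_L\le CL^2$. ∎

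*Proof of part (c).* Put $\Phi_L(\tau)=\mathrm E^\eta[e^{i\tau S/m_L};N=n]$. By part (b), it converges in probability to a universal function $\Phi(\tau)$. By Lemma 5, $|\Phi(\tau)|\le Ce^{-a|\tau|^{1/2}}$. Therefore

$$
H_n(r,x;z)=\frac1{2\pi}\int e^{-i\tau z}\Phi(\tau)\,d\tau
$$

is infinitely differentiable and vanishes at infinity. Fourier inversion on the integers gives

$$
\begin{aligned}
&\mathbb E\sup_k\left|m_L\mathrm P^\eta(N=n,S=k)-H_n(r,x;k/m_L)\right|\\
&\qquad\le\int_{|\tau|\le\pi m_L}\mathbb E|\Phi_L-\Phi|\,d\tau+\int_{|\tau|>\pi m_L}|\Phi|\,d\tau .
\end{aligned}
$$

The right side tends to zero by (14) and dominated convergence. Together with $\mathcal V/(\varrho L^2)\to1$, this proves (5). ∎

## IV. SUMMARY AND DISCUSSION

We have proved that $W_n$, $P$, $\langle c\rangle_n$, and $f_n(c)$ have common finite-size scaling functions for site percolation on the random and triangular lattices and for bond percolation on the square lattice. No average over random lattices is needed.

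The theorem accounts for several features of the data in Ref. [5]. One scaling variable $x$ serves for every quantity, corresponding to $D_1=D_2^b=D_2^s$ in the notation of that paper. The factor $D_3$ is fixed by one critical square and then works for every $n$, $x$, aspect ratio, and side condition. The separate bond and site scaling functions are in fact the same. On the cylinder, color exchange on the triangular lattice gives $U_n(r,x)=U_n(r,-x)$ for $n\ge2$, so this observed symmetry holds for all three models.

The result falls short of the numerical claims of HLH in two respects. First, their simulations on the random lattice and its dual used *bond* percolation. For those two models our theorem is conditional: it requires (C$_0$) at $p_c$, and (C) and (K) in the rest of the window. We have not proved these conditions. Second, we have shown that $D_3$ varies slowly with $L$, but not that it tends to a constant.
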